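\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem~A}
\newtheorem*{thmB}{Theorem~B}
\newtheorem*{thmC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem*{problemA}{Problem~A}
\newtheorem*{problemB}{Problem~B}

\newcommand{\A}{\mathscr A}
\newcommand{\B}{\mathscr B}
\newcommand{\CC}{\mathscr C}
\newcommand{\N}{\mathscr N}
\newcommand{\Ss}{\mathscr S}
\newcommand{\fe}{\mathsf e}
\newcommand{\fl}{\mathsf l}
\newcommand{\fq}{\mathsf q}
\newcommand{\Dsg}{\mathsf{D_{sg}}}
\newcommand{\Rab}{\mathsf{R_{ab}}}
\newcommand{\uK}{\underline{K}_0}
\newcommand{\smod}{\mathsf{mod}\text{-}}
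\newcommand{\Mod}{\mathsf{Mod}\text{-}}
\DeclareMathOperator{\Ind}{\mathsf{Ind}}
\DeclareMathOperator{\For}{\mathsf{For}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\tr}{\mathsf{tr}}
\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\gr}{\mathsf{gr}}

\begin{document}

\title[Equivariant singular equivalences in arbitrary characteristic]{Equivariant singular equivalences\\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when a singular equivalence induced by the quotient functor of an abelian recollement lifts to the equivariant categories of a finite group. We assume neither that the group order is invertible nor that the singularity categories are idempotent complete. In general, lifting is detected on elementary abelian subgroups. If the kernel of the quotient functor is a length category, the equivalence lifts exactly when the simple objects of the kernel induce to semisimple objects. For Artin algebras the obstruction is a direct summand of a Grothendieck group, so that when lifting fails there is no singular equivalence at all. As applications we obtain (i) a criterion for modular skew group algebras in terms of inertia groups and (ii) a trace criterion for skew group rings.
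\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and the Main Results}

The singularity category $\Dsg(\B)=\mathsf{D^b}(\B)/\mathsf{K^b}(\Proj\B)$ of an abelian category with enough projectives goes back to Buchweitz \cite{Buch} and Orlov \cite{Orlov}. One way to compute it is to pass to a smaller category with the same singularity category, for instance from an algebra $\Lambda$ to a corner $e\Lambda e$. The general setting for this reduction is a recollement of abelian categories
\[
\begin{tikzcd}
\A \arrow[rr,"\mathsf i" description] && \B \arrow[ll,bend left,"\mathsf p"] \arrow[ll,bend right,"\fq"'] \arrow[rr,"\fe" description] && \CC \arrow[ll,bend left,"\mathsf r"] \arrow[ll,bend right,"\fl"']
\end{tikzcd}
\qquad\qquad \Rab(\A,\B,\CC).
\]
Psaroudakis, Skarts\ae terhagen and Solberg \cite{PSS} determined when $\fe$ \emph{induces a singular equivalence}, that is, descends to an equivalence $\Dsg(\B)\to\Dsg(\CC)$.

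Throughout the paper $\B$ and $\CC$ have enough projectives, and $G$ is a finite group acting on $\B$ and preserving $\A$. Karakikes, Kontogeorgis and Psaroudakis constructed an equivariant recollement $\Rab(\A^G,\B^G,\CC^G)$, with quotient functor $\fe^G$ \cite[Theorem~A]{KKP}. They proved that $\fe^G$ induces a singular equivalence if and only if $\fe$ does, under two hypotheses \cite[Theorem~B]{KKP}: the order $|G|$ is invertible in $\B$, and $\Dsg(\B^G)$ and $\Dsg(\CC^G)$ are idempotent complete. Later work treats separable extensions of triangulated categories \cite{KK} and cleft extensions \cite{Kar}. The equivariant lifting results there also require $|G|$ to be invertible.

\begin{problemA}
With neither hypothesis, when does $\fe^G$ induce a singular equivalence?
\end{problemA}

Our first result, proved in Theorem~\ref{main1}, applies to every such recollement.

\begin{thmA}
The following statements are equivalent:
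\begin{itemize}
\item[(i)] The functor $\fe^G$ induces a singular equivalence.
\item[(ii)] The functor $\fe$ induces a singular equivalence, and so does $\fe^E$ for every elementary abelian $p$-subgroup $E\leq G$ such that $p$ is not invertible in $\A$.
\end{itemize}
In particular, if $|G|$ is invertible in $\A$, then $\fe^G$ induces a singular equivalence if and only if $\fe$ does.
\end{thmA}

Thus idempotent completeness can be dropped from \cite[Theorem~B]{KKP}, and invertibility is needed only in $\A$. When $|G|$ is not invertible in $\A$ there is an obstruction, which a priori involves projective resolutions in $\B^G$. Our main result, Theorem~\ref{main2}, reads it off from the simple objects of $\A$ whenever all objects of $\A$ have finite length. No finiteness condition is imposed on $\B$ or $\CC$.

\begin{thmB}
Assume that $\A$ is a length category. The following statements are equivalent:
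\begin{itemize}
\item[(i)] The functor $\fe^G$ induces a singular equivalence.
\item[(ii)] The functor $\fe$ induces a singular equivalence, and $\Ind S$ is semisimple in $\A^G$ for every simple object $S$ of $\A$.
\end{itemize}
\end{thmB}

For a finite dimensional algebra $\Lambda$ over an algebraically closed field of characteristic $p$, the last condition says that no element of order $p$ fixes the isomorphism class of a simple $\Lambda/\Lambda e\Lambda$-module.

The question raised in \cite[Problem~B]{KKP} is whether \emph{some} singular equivalence between $\B^G$ and $\CC^G$ can be constructed. This leaves a further possibility.

\begin{problemB}
Suppose that $\fe$ induces a singular equivalence and $\fe^G$ does not. Can another functor give an equivalence $\Dsg(\B^G)\simeq\Dsg(\CC^G)$?
\end{problemB}

For Artin algebras the answer is no, by Theorem~\ref{main3}. Write $\uK(\A^G)$ for the quotient of the Grothendieck group $K_0(\A^G)$ by the classes of direct summands of induced objects.

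\begin{thmC}
Assume that $\B$ is a length category and that $\fe$ induces a singular equivalence. Then
\[
K_0(\Dsg(\B^G))\cong K_0(\Dsg(\CC^G))\oplus\uK(\A^G).
\]
If $\B$ has finitely many simple objects, then $\Dsg(\B^G)$ and $\Dsg(\CC^G)$ are triangle equivalent if and only if $\Ind S$ is semisimple for every simple object $S$ of $\A$.
\end{thmC}

When $\CC=0$, Problem~A is essentially the classical question of when a crossed product has finite global dimension. Aljadeff \cite{Alj} treated commutative coefficient rings. Yi \cite{Yi} gave a sufficient condition in terms of crossed products over simple Artinian factors, and necessary conditions over certain semilocal rings; the condition in Theorem~B is of this type. Li \cite{Li1,Li2} obtained a criterion by free actions for algebras over an algebraically closed field, assuming that a Sylow subgroup permutes a complete set of primitive orthogonal idempotents. His argument uses the strong no loop theorem \cite{ILP}. Ours counts composition factors, and needs neither a ground field nor such idempotents. Cartan maps of crossed products were also studied by Ardakov and Wadsley \cite{AW}.

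Theorem~A is a rather direct combination of \cite{PSS} with the theorem of Aljadeff and Ginosar \cite{AG}. Its non-modular case rests on an equality of projective dimensions which goes back to \cite{RR} and which Karakikes \cite{Kar} used to avoid idempotent completeness for cleft extensions. The main new points are the necessity in Theorem~B, and Theorem~C. We do not know whether, for an arbitrary kernel $\A$, the obstruction depends only on the action on $\A$.

The paper is organized as follows. Section~\ref{prelim} recalls traces and relative projectivity. In Section~\ref{general} we prove Theorem~A and derive two necessary conditions for lifting. Section~\ref{length} contains the proofs of Theorems~B and~C. In Section~\ref{apps} we specialize to skew group algebras, give a trace criterion for two classes of kernels that need not have finite length, and show by examples that the statements are sharp.

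\section{Equivariant Preliminaries}\label{prelim}

This section fixes notation and records categorical forms of some classical facts. Group actions on categories are right actions, not necessarily strict, as in \cite[Section~2]{KKP}. Modules are right modules.

\subsection{Induction and Traces}

An object of $\B^G$ is an object $X$ of $\B$ with a linearization $(\chi_g\colon X\to X^g)_{g\in G}$, which we usually suppress. The forgetful functor $\For\colon\B^G\to\B$ and the induction functor $\Ind\colon\B\to\B^G$, $Y\mapsto\bigoplus_gY^g$, are exact and adjoint to each other on both sides \cite[Lemma~3.8]{Elagin}. Additive $G$-functors commute with both, up to isomorphism.

For a subgroup $H$ and $X\in\B^H$, we also use the induced object $\Ind_H^GX\in\B^G$. Its underlying object is $\bigoplus_{Hg}X^g$, and its restriction to $H$ has $X$ as a direct summand.

Given $(X,\chi)$ and $(Y,\psi)$ in $\B^G$, the rule $f.g=\psi_g^{-1}f^g\chi_g$ defines an action of $G$ on $\Hom_\B(X,Y)$. It respects composition, and its fixed points are the morphisms of $\B^G$. The \textbf{trace} of $f$ is $\tr_G(f)=\sum_{g\in G}f.g$.

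\begin{defn}
An object of $\B^G$ is \textbf{relatively projective} if it is a direct summand of $\Ind Y$ for some $Y\in\B$.
\end{defn}

Additive $G$-functors preserve relative projectivity. The next lemma is Higman's criterion \cite{Higman}.

\begin{lem}\label{higman}
An object $X\in\B^G$ is relatively projective if and only if $1_X=\tr_G(f)$ for some $f\in\End_\B(X)$. In this case $X$ is a summand of $\Ind\For X$, and its restriction to any subgroup is relatively projective.
\end{lem}
\begin{proof}
By adjunction, a morphism $X\to\Ind Y$ has components $a^g\chi_g$ for some $a\colon X\to Y$ in $\B$, and a morphism $\Ind Y\to X$ has components $\chi_g^{-1}b^g$ for some $b\colon Y\to X$. Their composite is $\tr_G(ba)$. This proves necessity. For sufficiency take $Y=\For X$, $a=f$ and $b=1$. The last claim follows from $\tr_G(f)=\tr_H(\sum_{gH}f.g)$.
\end{proof}

In particular, relative projectivity of an object of $\A^G$ means the same in $\A^G$ and in $\B^G$.

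\subsection{Projective Dimensions}

The following holds for any abelian category $\B$ with enough projectives and a $G$-action. Compare \cite{Kar} for (ii) and \cite[Theorem~1.2(1)]{Li2} for (iii).

\begin{lem}\label{pd}
The category $\B^G$ has enough projectives. For $X\in\B^G$ we have:
\begin{itemize}
\item[(i)] $X$ is projective if and only if it is relatively projective and $\For X$ is projective.
\item[(ii)] $\pd_\B X\leq\pd_{\B^G}X$, with equality if $X$ is relatively projective. In particular, $\pd_{\B^G}\Ind Y=\pd_\B Y$ for all $Y\in\B$.
\item[(iii)] If $\For X$ is projective and $\pd_{\B^G}X<\infty$, then $X$ is projective.
\end{itemize}
\end{lem}
\begin{proof}
The functors $\Ind$ and $\For$ are exact and preserve projectives, and the counit $\Ind\For X\to X$ is an epimorphism. Together with Lemma~\ref{higman}, this gives the first assertion, (i) and (ii).

For (iii) we use induction on $\pd_{\B^G}X$. Suppose it is positive, and take an exact sequence $0\to X'\xrightarrow{j}P\to X\to0$ with $P$ projective in $\B^G$. In $\B$ there is a retraction $r$ of $j$. Hence $\For X'$ is projective, and $X'$ is projective by induction. Write $1_{X'}=\tr_G(f)$. Then $\tr_G(fr)j=\tr_G(frj)=1_{X'}$, so the sequence splits in $\B^G$.
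\end{proof}

By (i) and Lemma~\ref{higman}, restriction to a subgroup preserves projectives.

\section{Equivariant Singular Equivalences}\label{general}

In this section $\Rab(\A,\B,\CC)$ is subject only to the standing assumptions. We identify $\A$ with the kernel of $\fe$. Recall that $\fe\fl\simeq\mathsf{Id}$ and $\fq\fl=0$. The functors $\fl$ and $\fq$ preserve projectives, since their right adjoints are exact; in particular $\A$ has enough projectives. All six functors are $G$-functors \cite[Section~3]{KKP}.

\subsection{Detection on Subgroups}

We use the following two known results.

\begin{thm}[{\cite[Theorem~5.2]{PSS}}]\label{pss}
The functor $\fe$ induces a singular equivalence if and only if $\pd_\B A<\infty$ for all $A\in\A$ and $\pd_\CC\fe P<\infty$ for all $P\in\Proj\B$.
\end{thm}

\begin{thm}[{\cite[Theorem~1]{AG}}]\label{ag}
Let $G$ act by automorphisms on a ring $R$. If $1\in\tr_E(R)$ for every elementary abelian subgroup $E$, then $1\in\tr_G(R)$.
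\end{thm}

Only the first condition of Theorem~\ref{pss} is sensitive to the group.

\begin{prop}\label{reduction}
The functor $\fe^G$ induces a singular equivalence if and only if $\fe$ does and $\pd_{\B^G}X<\infty$ for all $X\in\A^G$. In this case $\fe^H$ induces a singular equivalence for every subgroup $H$.
\end{prop}
\begin{proof}
The projectives of $\B^G$ are the summands of the objects $\Ind P$ with $P\in\Proj\B$, and
\[
\pd_{\CC^G}\fe^G\Ind P=\pd_{\CC^G}\Ind\fe P=\pd_\CC\fe P.
\]
So the second condition of Theorem~\ref{pss} holds for $\fe^G$ if and only if it holds for $\fe$. The same is true for $\fe^H$.

Suppose the first condition holds for $G$, and let $X\in\A^H$. Then $\Ind_H^GX\in\A^G$ has finite projective dimension in $\B^G$. Its restriction has finite projective dimension in $\B^H$, and so does the summand $X$. Hence the first condition holds for every subgroup, including the trivial one. Now apply Theorem~\ref{pss}.
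\end{proof}

\begin{thm}\label{main1}
The following statements are equivalent:
\begin{itemize}
\item[(i)] The functor $\fe^G$ induces a singular equivalence.
\item[(ii)] The functor $\fe$ induces a singular equivalence, and so does $\fe^E$ for every elementary abelian $p$-subgroup $E$ such that $p$ is not invertible in $\A$.
\item[(iii)] The functor $\fe$ induces a singular equivalence, and $1\in\tr_G(\End_\B(\Omega^dX))$ for every nonzero $X\in\A^G$, where $d=\pd_\B X$ and $\Omega^dX$ is a $d$-th syzygy in $\B^G$.
\end{itemize}
\end{thm}
\begin{proof}
The implication (i) $\Longrightarrow$ (ii) is contained in Proposition~\ref{reduction}.

(ii) $\Longrightarrow$ (iii): Let $E$ be an elementary abelian $p$-subgroup. We claim that all objects of $\A^E$ have finite projective dimension in $\B^E$. If $p$ is not invertible in $\A$, this follows from (ii). Otherwise $1=\tr_E(|E|^{-1})$ on each of these objects, and Lemma~\ref{pd}(ii) applies.

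Put $Y=\Omega^dX$. Its underlying object is projective, and by the claim its restriction to $E$ has finite projective dimension. By Lemma~\ref{pd}(iii) this restriction is projective, so $1\in\tr_E(\End_\B(Y))$. Theorem~\ref{ag} gives (iii).

(iii) $\Longrightarrow$ (i): By Lemmas~\ref{higman} and~\ref{pd}(i), the syzygy $\Omega^dX$ is projective in $\B^G$. Apply Proposition~\ref{reduction}.
\end{proof}

\subsection{Two Necessary Conditions}

To extract conditions on $\A^G$ itself, we attach to each object of $\B$ a complex with homology in $\A$. It is a model for the cone of the derived counit $\mathbb L\fl(\fe X)\to X$.

\begin{defn}
An \textbf{$\fl$-resolution} of $X\in\B$ is a complex
\[
K\colon\quad\cdots\to K_2\to K_1\to K_0=X\to0
\]
such that $\fe K$ is exact and, for $n\geq1$, $K_n\simeq\fl F_n$ with $F_n\in\Proj\CC$.
\end{defn}

Since $\fl$ is fully faithful and left adjoint to $\fe$, the $\fl$-resolutions of $X$ correspond to the projective resolutions of $\fe X$. Hence they exist and are unique up to homotopy equivalence. The objects
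\[
D_n(X)=H_n(K)
\]
lie in $\A$, because $\fe$ is exact, and their formation commutes with finite direct sums. They vanish for $n\gg0$ if $\pd_\CC\fe X<\infty$.

Write $D_n^G$ for the same construction in the equivariant recollement. The functors $\For$ and $\Ind$ are exact, preserve projectives, and commute with $\fe$ and $\fl$. They therefore preserve resolutions of this kind, and
\begin{equation}\label{commute}
\For D_n^G(X)\simeq D_n(\For X),\qquad D_n^G(\Ind Y)\simeq\Ind D_n(Y).
\end{equation}

\begin{prop}\label{necessary}
Assume that $\fe^G$ induces a singular equivalence.
\begin{itemize}
\item[(i)] Let $\lambda$ be a function from the objects of $\A^G$ to an abelian group, additive on short exact sequences. If $\lambda$ vanishes on relatively projective objects, then $\lambda=0$.
\item[(ii)] If $X\in\B^G$ and $\For X$ is projective, then $\fq^GX$ is projective in $\A^G$.
\end{itemize}
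\end{prop}
\begin{proof}
(i) For $X\in\B^G$ with $\pd_{\CC^G}\fe^GX<\infty$, put
\[
\widetilde\lambda(X)=\sum_{n\geq0}(-1)^n\lambda(D_n^G(X)).
\]
Given a short exact sequence of such objects, the horseshoe lemma in $\CC^G$ provides a short exact sequence of $\fl^G$-resolutions. Its long exact homology sequence shows that $\widetilde\lambda$ is additive.

By Theorem~\ref{pss}, $\widetilde\lambda$ is defined on every object of finite projective dimension. A projective $P\in\B^G$ is a summand of an induced object. By \eqref{commute} the same holds for each $D_n^G(P)$, so $\widetilde\lambda(P)=0$. Thus $\widetilde\lambda$ vanishes on all objects of finite projective dimension, and in particular on $\A^G$. An object $X\in\A^G$ is its own $\fl^G$-resolution, so $\lambda(X)=\widetilde\lambda(X)=0$.

(ii) Let $K$ be an $\fl^G$-resolution of $X$. By Proposition~\ref{reduction} and Theorem~\ref{pss}, we have $\pd_\CC\fe\For X<\infty$. So $K$ has bounded homology, by \eqref{commute}. Its homology objects lie in $\A^G$ and therefore have finite projective dimension. Hence there is a quasi-isomorphism $u\colon P_\bullet\to K$ from a bounded complex of projectives of $\B^G$.

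Both $\For P_\bullet$ and $\For K$ are right bounded complexes of projectives of $\B$, so $\For u$ is a homotopy equivalence. It follows that
\[
\fq^Gu\colon\fq^GP_\bullet\longrightarrow\fq^GK=\fq^GX
\]
is a quasi-isomorphism; the equality holds because $\fq\fl=0$. Thus $\fq^GX$ has finite projective dimension in $\A^G$. Its underlying object is projective in $\A$, and Lemma~\ref{pd}(iii), applied to $\A$, completes the proof.
\end{proof}

\section{Equivariant Length Categories}\label{length}

In this section we show that, for length categories, the conclusion of Proposition~\ref{necessary}(i) forces semisimplicity. Length categories are taken to be essentially small.

\subsection{The Maschke Property}

Let $G$ act on a length category $\N$, and let $\Ss$ be the invariant abelian subcategory of semisimple objects. The radical filtration is preserved by morphisms and by autoequivalences, so
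\[
\gr\colon\N\to\Ss,\qquad \gr X=\bigoplus_{n\geq0}\rad^nX/\rad^{n+1}X,
\]
is an additive $G$-functor. For $X\in\N^G$, radicals and multiplicities $[X:S]$ refer to the underlying object. The radical filtration of $X$ consists of equivariant subobjects. In particular, the simple objects of $\N^G$ lie in $\Ss^G$.

\begin{lem}\label{maschke}
The following statements are equivalent:
\begin{itemize}
\item[(i)] $\Ind S$ is semisimple for every simple object $S$ of $\N$.
\item[(ii)] The category $\Ss^G$ is semisimple.
\item[(iii)] Every object of $\Ss^G$ is relatively projective.
\end{itemize}
\end{lem}
\begin{proof}
The category $\Ss^G$ is closed under subquotients in $\N^G$, and each of its objects $X$ is a quotient of $\Ind\For X$. This gives (i) $\Longleftrightarrow$ (ii). By Lemma~\ref{pd}(i), applied to $\Ss$, the projectives of $\Ss^G$ are its relatively projective objects. This gives (ii) $\Longleftrightarrow$ (iii).
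\end{proof}

\begin{defn}
The action on $\N$ has the \textbf{Maschke property} if it satisfies these conditions. We write $\uK(\N^G)$ for the quotient of $K_0(\N^G)$ by the subgroup generated by the classes of relatively projective objects.
\end{defn}

Fix a simple object $S$ of $\N$, and let $p$ be the characteristic of the division ring $\End(S)$. Let $H=\{g\in G\mid S^g\simeq S\}$, and let $U$ be a Sylow $p$-subgroup of $H$, with $U=1$ if $p=0$. The group $H$ acts on the category $\Ss_S$ of finite direct sums of copies of $S$.

The next lemma is modelled on Dickson's classical theorem that the dimension of a projective $kG$-module in characteristic $p$ is divisible by the $p$-part of $|G|$.

\begin{lem}\label{dickson}
Up to isomorphism, $\Ss_S^U$ has exactly one simple object $T$ and one indecomposable projective object $Q$. Put $t_S=[T:S]$, and let $c_S$ be the length of $Q$ in $\Ss_S^U$.
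\begin{itemize}
\item[(i)] The integer $c_St_S$ divides $|U|$.
\item[(ii)] If $X\in\N^G$ is relatively projective, then $c_St_S$ divides $[X:S]$.
\item[(iii)] If $c_S=1$ for every simple $S$, then the action has the Maschke property.
\end{itemize}
\end{lem}
\begin{proof}
The category $\Ss_S^U$ is a nonzero length category with enough projectives. Uniqueness of $T$ is clear for $p=0$. Let $p>0$, and let $T,T'$ be simple objects. Then $\Hom_\N(T,T')$ is a nonzero $\mathbb F_p$-vector space on which the $p$-group $U$ acts. A nonzero element generates a finite submodule, which contains a nonzero fixed vector. Hence $T\simeq T'$.

Any two indecomposable projectives $Q,Q'$ map onto $T$. Lifting gives morphisms $Q\to Q'\to Q$ over $T$. The composite is not nilpotent, so it is invertible by Fitting's lemma. Thus $Q\simeq Q'$. Consequently, the underlying length of every projective of $\Ss_S^U$ is a multiple of $[Q:S]=c_St_S$.

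(i) The projective object $\Ind_1^US$ has underlying length $|U|$.

(ii) Taking the $S$-isotypic component of $\gr X$ is an additive $U$-functor $\N\to\Ss_S$. It sends the restriction of $X$ to a relatively projective, hence projective, object of $\Ss_S^U$. The underlying length of this object is $[X:S]$.

(iii) Let $X\in\Ss^G$. Denote its isotypic components by $X_S$, and the corresponding idempotents by $\pi_S\in\End_\N(X)$. These idempotents are permuted by $G$. As $c_S=1$, the category $\Ss_S^U$ is semisimple, so $\pi_S=\tr_U(f)$ for some $f\in\End_\N(X_S)$. Then $\tr_H(f)=[H:U]\pi_S$. The index $[H:U]$ is invertible in $\End_\N(X_S)$, which is a matrix ring over $\End(S)$. Put $f_S=[H:U]^{-1}f$. Then $\tr_G(f_S)$ is the sum of the idempotents in the orbit of $\pi_S$. Summing over representatives of the orbits expresses $1_X$ as a trace.
\end{proof}

\begin{prop}\label{kzero}
The action on $\N$ has the Maschke property if and only if $\uK(\N^G)=0$.
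\end{prop}
\begin{proof}
Under the Maschke property, the simple objects of $\N^G$ are relatively projective. Their classes generate $K_0(\N^G)$, so $\uK(\N^G)=0$.

Conversely, assume that $\uK(\N^G)=0$, and fix $S$. By Lemma~\ref{dickson}(ii) and additivity, $c_St_S$ divides $[X:S]$ for every $X\in\N^G$. For $X=\Ind_U^GT$, a summand $T^g$ contributes to this multiplicity exactly when $g\in H$. Hence
\[
[\Ind_U^GT:S]=[H:U]\,t_S,
\]
and $c_S$ divides $[H:U]$. It also divides the coprime integer $|U|$. Thus $c_S=1$, and Lemma~\ref{dickson}(iii) applies.
\end{proof}

We can now prove Theorem~B.

\begin{thm}\label{main2}
Assume that $\A$ is a length category. Then $\fe^G$ induces a singular equivalence if and only if $\fe$ does and the action on $\A$ has the Maschke property.
\end{thm}
\begin{proof}
If $\fe^G$ induces a singular equivalence, then so does $\fe$, by Proposition~\ref{reduction}. Proposition~\ref{necessary}(i), applied to the function $X\mapsto[X]\in\uK(\A^G)$, gives $\uK(\A^G)=0$. The Maschke property follows from Proposition~\ref{kzero}.

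Conversely, the Maschke property makes each simple $X\in\A^G$ relatively projective. Then $\pd_{\B^G}X=\pd_\B X<\infty$, by Lemma~\ref{pd}(ii) and Theorem~\ref{pss}. By induction on length, all objects of $\A^G$ have finite projective dimension in $\B^G$. Now apply Proposition~\ref{reduction}.
\end{proof}

\subsection{Grothendieck Groups of Singularity Categories}

If $\B$ is itself a length category, the obstruction can be located inside $K_0(\Dsg(\B^G))$.

\begin{thm}\label{main3}
Assume that $\B$ is a length category and that $\fe$ induces a singular equivalence. There is a split exact sequence
\[
0\longrightarrow\uK(\A^G)\xrightarrow{\ \alpha\ }K_0(\Dsg(\B^G))\longrightarrow K_0(\Dsg(\CC^G))\longrightarrow0.
\]
If $\B$ has finitely many simple objects up to isomorphism, the following statements are equivalent:
\begin{itemize}
\item[(i)] The functor $\fe^G$ induces a singular equivalence.
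\item[(ii)] The categories $\Dsg(\B^G)$ and $\Dsg(\CC^G)$ are triangle equivalent.
\item[(iii)] The groups $K_0(\Dsg(\B^G))$ and $K_0(\Dsg(\CC^G))$ are isomorphic.
\item[(iv)] The action on $\A$ has the Maschke property.
\end{itemize}
\end{thm}
\begin{proof}
We have $K_0(\Dsg(\B^G))=K_0(\B^G)/\Pi_\B$, where $\Pi_\B$ is generated by the classes of projectives, and similarly for $\CC^G$. The Serre quotient $\fe^G$ gives an exact sequence
\[
K_0(\A^G)\to K_0(\B^G)\to K_0(\CC^G)\to0.
\]
By the proof of Proposition~\ref{reduction}, $\fe^G$ sends projectives to objects of finite projective dimension. So it maps $\Pi_\B$ into $\Pi_\CC$. It maps onto $\Pi_\CC$, since $F\simeq\fe^G\fl^GF$ and $\fl^G$ preserves projectives. Therefore
\[
K_0(\A^G)\to K_0(\Dsg(\B^G))\to K_0(\Dsg(\CC^G))\to0
\]
is exact. Relatively projective objects of $\A^G$ have finite projective dimension in $\B^G$, by Lemma~\ref{pd}(ii). So the first map induces a homomorphism $\alpha$ on $\uK(\A^G)$.

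It remains to construct a retraction of $\alpha$. The group $K_0(\B^G)$ is free on the simple objects. Let $\beta\colon K_0(\B^G)\to K_0(\A^G)$ be the projection killing those outside $\A^G$. For $X\in\B$, let $\Phi X$ be the sum of the isotypic components of $\gr X$ that lie in $\A$. This defines an additive $G$-functor $\Phi\colon\B\to\A$.

For $X\in\B^G$ we have $[X]=[\gr X]$, and the remaining isotypic components form an equivariant complement of $\Phi^GX$ with no composition factor in $\A^G$. Hence $\beta[X]=[\Phi^GX]$. If $X$ is projective, then $\Phi^GX$ is relatively projective. Thus $\beta$ induces a map $K_0(\Dsg(\B^G))\to\uK(\A^G)$, which is a retraction of $\alpha$.

Now assume that $\B$ has finitely many simples. Each simple of $\B^G$ is a quotient of $\Ind S$ for some simple $S$, so all the groups above are finitely generated. A surjection between isomorphic finitely generated abelian groups is injective. Hence (iii) implies $\uK(\A^G)=0$, which is (iv) by Proposition~\ref{kzero}. Theorem~\ref{main2} gives (iv) $\Longrightarrow$ (i), and (i) $\Longrightarrow$ (ii) $\Longrightarrow$ (iii) is clear.
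\end{proof}

\section{Applications and Examples}\label{apps}

We now turn to module categories. Let $G$ act by automorphisms on a ring $R$, and let $e$ be an idempotent such that the ideal $ReR$ is $G$-stable. The idempotent itself need not be invariant. We consider the recollement
\[
\Rab(\Mod R/ReR,\ \Mod R,\ \Mod eRe).
\]
For a Noether algebra, on which $G$ is assumed to act by algebra automorphisms, there is also the recollement of finitely generated modules.

In both cases $\B^G$ is the corresponding category of modules over the skew group ring $RG$, and $\A^G$ consists of the modules annihilated by $e$. Quotient functors with the same kernel agree up to equivalence. So $\fe^G$ is identified with the functor $(-)e$ from $RG$-modules to $e(RG)e$-modules.

\subsection{Modular Skew Group Algebras}

In this subsection modules are finitely generated.

\begin{cor}\label{artin}
Let $\Lambda$ be an Artin algebra with $G$ and $e$ as above, and put $\Sigma=\Lambda/(\Lambda e\Lambda+\rad\Lambda)$. Assume that $\smod\Lambda\to\smod e\Lambda e$ induces a singular equivalence. The following statements are equivalent:
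\begin{itemize}
\item[(i)] The functor $\smod\Lambda G\to\smod e(\Lambda G)e$ induces a singular equivalence.
\item[(ii)] The algebras $\Lambda G$ and $e(\Lambda G)e$ are singularly equivalent.
\item[(iii)] The algebra $\Sigma G$ is semisimple.
\end{itemize}
If the base ring is a perfect field of characteristic $p>0$, they are also equivalent to:
\begin{itemize}
\item[(iv)] No element of order $p$ in $G$ stabilizes a simple factor of $\Sigma$ and fixes its centre pointwise.
\item[(v)] The algebras $\Lambda G$ and $e(\Lambda G)e$ are singularly equivalent of Morita type with level.
\end{itemize}
\end{cor}
\begin{proof}
The semisimple objects of $\A$ form the category $\smod\Sigma$, so (iii) is the Maschke property. Hence (i)--(iii) are equivalent by Theorem~\ref{main3}.

Assume that the base ring is a perfect field. Qin \cite[Theorem~4.1]{Qin} proved that if an idempotent of a finite dimensional algebra with separable semisimple quotient induces a singular equivalence, then the algebra and its corner are singularly equivalent of Morita type with level. This gives (i) $\Longrightarrow$ (v), and (v) $\Longrightarrow$ (ii) is standard.

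(iv) $\Longrightarrow$ (iii): Let $M$ be a simple factor of $\Sigma$, with centre $Z$ and stabilizer $H$. The kernel of the action of $H$ on $Z$ has order prime to $p$. Since the trace of a Galois extension is surjective, there is $z_M\in Z$ with $\tr_H(z_M)=1_M$. Summing over representatives of the orbits of simple factors gives a central $z\in\Sigma$ with $\tr_G(z)=1$. Multiplication by $z$ shows that every $\Sigma G$-module is relatively projective.

(i) $\Longrightarrow$ (iv): Suppose that $g$ has order $p$, stabilizes $M$ and fixes $Z$. By Proposition~\ref{reduction}, (i) holds for $\langle g\rangle$, and hence so does (iii). Thus the direct factor $M\langle g\rangle$ of $\Sigma\langle g\rangle$ is semisimple. By the Skolem--Noether theorem there is a unit $u\in M$ such that $t=u^{-1}g$ centralizes $M$. Then $M\langle g\rangle=\bigoplus_{i=0}^{p-1}Mt^i$, the element $t$ is central, and $t^p\in Z$. As $Z$ is perfect, $t^p=b^p$ for some $b\in Z$. Then $t-b$ is a nonzero central nilpotent, a contradiction.
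\end{proof}

Taking $e=0$ in Theorem~\ref{main2} shows that, for any Artin algebra, $\Lambda G$ has finite global dimension if and only if $\Lambda$ does and $(\Lambda/\rad\Lambda)G$ is semisimple.

\begin{exam}
Let $k$ be a perfect field of characteristic $p$, let $G$ act on a finite dimensional $k$-algebra $R$, and let $I$ be a finite $G$-set. Then $G$ acts on
\[
\Lambda=\begin{pmatrix}R&0\\ k^I\otimes_kR&k^I\end{pmatrix},\qquad\text{fixing}\quad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
The module $\Lambda e$ is free over $e\Lambda e=R$. The right ideal $\Lambda e\Lambda\simeq(e\Lambda)^{1+|I|}$ is projective, with semisimple quotient $k^I$. So $e$ induces a singular equivalence.

By Corollary~\ref{artin}, $\Lambda G$ and $RG$ are singularly equivalent exactly when all point stabilizers of $I$ have order prime to $p$. For $I=G$ this holds for every group. If $G$ is a $p$-group and $I$ is a point, then instead
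\[
K_0(\Dsg(\Lambda G))\cong K_0(\Dsg(RG))\oplus\mathbb Z/|G|\mathbb Z.
\]
\end{exam}

\subsection{A Trace Criterion for Skew Group Rings}

The second part of Proposition~\ref{necessary} gives a criterion for kernels that need not have finite length. For $e=0$, compare \cite{Alj,Yi}.

\begin{thm}\label{trace}
Assume that $\fe$ induces a singular equivalence, and put $\bar R=R/ReR$. If $\fe^G$ induces a singular equivalence, then $1\in\tr_G(\bar R)$. The converse holds in each of the following cases:
\begin{itemize}
\item[(i)] The ring $\bar R$ is commutative.
\item[(ii)] $R$ is a Noether algebra, $\B=\smod R$, and every simple factor ring of $\bar R$ has the form $M_n(D)$, where $D$ is a division ring in which $n\neq0$.
\end{itemize}
\end{thm}
\begin{proof}
The action of $G$ makes $R$ an object of $\B^G$ with projective underlying module. By Proposition~\ref{necessary}(ii), $\fq^GR=\bar R$ is relatively projective. Since $\End_R(\bar R)=\bar R$, Lemma~\ref{higman} gives an element of trace one.

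Conversely, let $z\in\bar R$ have trace one. By Proposition~\ref{reduction}, we must show that every $X\in\A^G$ has finite projective dimension over $\Gamma=RG$. In case (i), multiplication by $z$ shows that $X$ is relatively projective, and Lemma~\ref{pd}(ii) applies.

In case (ii), let $k$ be the base ring and $\N$ the category of $\bar R$-modules of finite length. Let $S\in\N$ be simple, with annihilator $J$ and $\bar R/J\simeq M_n(D)$. The equivariant module $\bar R/\bigcap_gJ^g$ lies in $\N^G$ and contains $S$ with multiplicity $n$. Left multiplication by $z$ shows that it is relatively projective. By Lemma~\ref{dickson}, $c_S$ divides the coprime integers $n$ and $|U|$. So the action on $\N$ has the Maschke property. As in the proof of Theorem~\ref{main2}, all objects of $\N^G$ have finite projective dimension over $\Gamma$.

Now let $X\in\A^G$ be arbitrary. Let $\mathfrak m$ be a maximal ideal of $k$, and let $L$ be the Koszul complex on a finite set of generators of $\mathfrak m$. The homology of $X\otimes_kL$ lies in $\N^G$, so this complex is perfect over $\Gamma$. Let $P_\bullet\to X$ be a projective resolution, and let $Y$ be the sum of the finitely many simple $\Gamma$-modules annihilated by $\mathfrak m$. Since $Y\mathfrak m=0$, the complex $\Hom_\Gamma(P_\bullet\otimes_kL,Y)$ is a direct sum of shifts of $\Hom_\Gamma(P_\bullet,Y)$. Hence $\Ext^j_\Gamma(X,Y)=0$ for $j\gg0$, so $X_\mathfrak m$ has finite projective dimension over $\Gamma_\mathfrak m$.

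The loci in $\operatorname{Spec}k$ where $\Omega^jX$ is projective are open and increase with $j$. Their union contains every closed point, so by quasi-compactness one of them is all of $\operatorname{Spec}k$. Thus $\pd_\Gamma X<\infty$.
\end{proof}

\subsection{Sharpness}

In the first two examples we use actions that are not strict. A twisted group algebra of $G$ over a commutative ring $K$ defines an action on $\smod K$ by identity functors, with composition isomorphisms given by a $2$-cocycle. The equivariant objects are the modules over the twisted group algebra.

\begin{exam}
Elementary abelian groups of every rank are needed in Theorem~A. Let $E=(\mathbb Z/p)^r$ with $r\geq1$, let $K=\mathbb F_p(a_1,\dots,a_{r-1})$ be a rational function field, and put $a_r=1+a_1+\dots+a_{r-1}$. The twisted group algebra
\[
K[x_1,\dots,x_r]/(x_i^p-a_i\mid 1\leq i\leq r)
\]
of $E$ contains the nonzero nilpotent $x_r-1-x_1-\dots-x_{r-1}$, so it is not semisimple.

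A subgroup $E'$ with basis $v_1,\dots,v_s$ gives the algebra $K[y_1,\dots,y_s]/(y_j^p-a^{v_j})$, in multi-index notation. This is a field if the differentials $d(a^{v_j})\in\Omega_{K/\mathbb F_p}$ are linearly independent \cite[Theorem~26.5]{Mats}. The kernel of
\[
K^r\to\Omega_{K/\mathbb F_p},\qquad (b_i)\mapsto\sum_ib_i\,da_i/a_i,
\]
is spanned by $(a_1,\dots,a_{r-1},-a_r)$. Its entries are linearly independent over $\mathbb F_p$, so it does not lie in $K\otimes E'$ for any proper subgroup $E'$. Hence every proper subgroup gives a field.

Take $\A=\B=\smod K$ and $\CC=0$. Then $\fe^{E'}$ induces a singular equivalence for every proper subgroup $E'$, while $\fe^E$ does not.
\end{exam}

\begin{exam}
Let $k$ be a field of characteristic $p$, and let $G=\mathbb Z/p$ act on $\B=\smod k[[w]]$ through the twisted group algebra
\[
k[[w]][t]/(t^p-1-w)\simeq k[[t-1]].
\]
Both $\B$ and $\B^G$ have global dimension one, but $\Ind k=k[t]/(t-1)^p$ is not semisimple. Taking $\A=\B$ shows that the finite length hypothesis cannot be omitted from Theorem~B.

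The Serre quotient $\B\to\smod k((w))$ has a length category as its kernel. It induces a singular equivalence, and so does its equivariant version, since all four singularity categories vanish. Hence Theorem~B does not extend from recollements to arbitrary Serre quotients.
\end{exam}

\begin{exam}
Let $K$ be a field of characteristic $p$, let $a\in K^\times$, and let $u\in R=M_p(K)$ be the companion matrix of $x^p-a$. Conjugation by $u$ defines an action of $G=\mathbb Z/p$ which permutes the diagonal matrix units cyclically. So $1\in\tr_G(R)$, and
\[
RG\simeq M_p\big(K[t]/(t^p-a^{-1})\big).
\]
Take $e=0$. For $a=1$, this algebra has infinite global dimension. So the condition on $n$ in Theorem~\ref{trace}(ii) cannot be dropped. For $a\notin K^p$ it is simple, although $G$ fixes the centre of $R$. So Corollary~\ref{artin}(iv) requires a perfect field, whereas condition (iii) is the correct one over every base.
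\end{exam}

\end{document}
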